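# Approximate tubular neighborhoods in noncompact and low-dimensional stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes proved that pure subsets of a manifold stratified space have approximate tubular neighborhoods when the singular set is compact and the nonminimal strata have dimension at least five. We remove the compactness hypothesis and all dimension hypotheses except one, on the four-dimensional strata outside the subset. At each point of a zero- or one-dimensional stratum in its closure, such a stratum must be conelike or have good local fundamental groups. In particular, the conclusion holds for all locally conelike spaces, and for every manifold stratified space after multiplication by $\mathbb R$.

## 1. Introduction

A closed union of strata in a smoothly stratified space has a mapping cylinder neighborhood. In Quinn's manifold stratified spaces [23], whose strata are joined by homotopy conditions alone, such neighborhoods can fail to exist. Their replacement is the approximate tubular neighborhood, the teardrop of a stratified approximate fibration.

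Hughes, Taylor, Weinberger and Williams [14] constructed these neighborhoods for spaces with two strata, and Hughes [13] did so for single strata. The general theorem is due to Hughes [11]. It treats any pure subset of the singular set, provided that the singular set is compact and every nonminimal stratum has dimension at least five. It also covers certain noncompact spaces whose one-point compactifications are manifold stratified.

When the complement of the subset is a manifold, Quinn [24, §4.6] outlines another construction, using the controlled end theorem one dimension higher. He notes that this end theorem extends to dimension five for local fundamental groups of subexponential growth.

We call a stratum $S$ *good* if $\dim S\ne4$, or if at each point of a zero- or one-dimensional stratum in $\operatorname{cl}(S)$, either $\operatorname{cl}(S)$ is conelike or the local fundamental groups of $S$ are good in the sense of Freedman and Quinn. Section 2 gives the definitions.

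**Theorem 1.1.** *Let $Y$ be a pure subset of a manifold stratified space $X$. If every stratum of $X\setminus Y$ is good, then $Y$ has an approximate tubular neighborhood in $X$.*

This is the case $Z=Y$ of an extension theorem.

**Theorem 1.2.** *Let $Y\subseteq Z$ be pure subsets of $X$, and suppose that every stratum of $X\setminus Z$ is good. Then every approximate tubular neighborhood map for $Y$ in $Z$ extends to one for $Y$ in $X$.*

**Corollary 1.3.** *Let $Y$ be a pure subset of a manifold stratified space $X$.*

1. *If $X\setminus Y$ has no four-dimensional stratum, or if $X$ is locally conelike in the sense of [25], then $Y$ has an approximate tubular neighborhood in $X$.*
2. *With no further hypothesis, $Y\times\mathbb R$ has an approximate tubular neighborhood in $X\times\mathbb R$.*

We do not know whether goodness can be dropped from Theorem 1.1. A case left open is a tame end of a $4$-manifold with nonabelian free fundamental group. According to the preprint [19], such a group is not good.

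The proof adds one stratum at a time by a composition taken from [11, §7]. No isotopy has to be extended from one stratum to another. For a single stratum we show that a neighborhood of the frontier can be compressed toward the frontier by small homeomorphisms. This is a controlled version of the condition of Siebenmann, Guillou and Hähl [26]. Stacking the compressions, in the manner of Chapman [3], produces a homeomorphism that doubles depth. The neighborhood map is a limit of its iterates, formed as the Green function is in complex dynamics.

The compressions come from an uncontrolled disjunction statement. In dimension three we prove it with incompressible surfaces, following an idea of Husch and Price [15], and the Poincaré conjecture. In higher dimensions we use part of Quinn's controlled handle theory [21], [22]. Dimension four needs only the uncontrolled disc embedding theorem.

Sections 2 and 3 contain definitions and homotopy theory. Section 4 builds neighborhoods from compressions, and Section 5 reduces compressions to disjunction. Sections 6 and 7 prove disjunction. Section 8 proves the main result.

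## 2. Manifold stratified spaces and approximate fibrations

We follow the definitions of [11]. A *stratification* is a finite partition into locally closed strata such that the closure of each stratum is a union of strata. A *pure subset* is a closed union of strata. A homotopy is *stratum preserving* if each track lies in one stratum.

For a pure subset $Y$, let $P(X,Y)$ be the space of paths $\omega$ with $\omega(0)\in Y$ and $\omega((0,1])$ in a single stratum. Let $\operatorname{holink}_s(X,Y)$ be the subspace where that stratum is not in $Y$. Both are stratified by the stratum of $\omega(1)$, and we put $e(\omega)=\omega(0)$.

The *local holink* at a point $y$ of a stratum $A$ consists of the paths that start at $y$ and afterwards lie in one stratum other than $A$. Its part in the stratum $S$ is denoted $L(y,S)$.

**Definition 2.1.** A locally compact separable metric space, stratified by manifolds without boundary, is a *manifold stratified space* if the following hold for all strata $A\subseteq\operatorname{cl}(S)\setminus S$.

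1. A neighborhood of $A$ in $A\cup S$ deforms into $A$, rel $A$, with points of $S$ staying in $S$ until the last moment.
2. The map $e:\operatorname{holink}_s(A\cup S,A)\to A$ is a fibration.
3. Each local holink has a stratum preserving deformation into a compact subset.

Pure subsets, open subsets, and products with $\mathbb R$ or $[0,\infty)$ are again manifold stratified spaces (see [12]). We use metrics in which closed bounded sets are compact.

The *local fundamental groups* of $S$ at $y$ are the fundamental groups of the components of $L(y,S)$. A group is *good* if it has the $\pi_1$-null disc property [1]. Good groups are closed under subgroups, quotients and extensions, and include the groups of subexponential growth [6], [17].

We say that $\operatorname{cl}(S)$ is *conelike* at $y\in A$ if $y$ has a neighborhood in $\operatorname{cl}(S)$ of the form $\mathbb R^j\times\mathring c\Lambda$, where $\mathring c\Lambda$ is the open cone on a compactum, $A$ corresponds to $\mathbb R^j\times\{\text{vertex}\}$, and $S$ is a union of open cone lines.

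**Definition 2.2.** A *lifting problem* for $p:X\to B$ consists of a map $f:K\to X$ and a stratum preserving homotopy $F$ of $pf$. If each problem has a stratum preserving lift starting at $f$, then $p$ is a *stratified fibration*.

A *controlled solution* is a map $\tilde F:K\times I\times[0,\infty)\to X$, stratum preserving along $I\times[0,\infty)$, such that $\tilde F(z,0,\sigma)=f(z)$ and $p\tilde F$ extends continuously by $F$ at $\sigma=\infty$. If each problem has one, then $p$ is a *weak stratified approximate fibration*.

An *approximate tubular neighborhood map* for $Y$ is a proper weak stratified approximate fibration $\varphi:U\to Y\times[0,\infty)$ on an open neighborhood of $Y$, with $\varphi^{-1}(Y\times0)=Y$ and $\varphi(y)=(y,0)$. Properness identifies $U$ with the teardrop of $\varphi|U\setminus Y$.

**Theorem 2.3** (Hughes [10, 6.1, 6.2, 7.1]). *Let $Y$ be a pure subset of $X$. The maps $e$ on $P(X,Y)$ and on $\operatorname{holink}_s(X,Y)$ are stratified fibrations. A neighborhood of $Y$ deforms rel $Y$ to a retraction $r$ onto $Y$, preserving strata until the last moment.*

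We call this the *forward deformation*. The reversed track of $x$, which runs from $r(x)$ to $x$, is denoted $\alpha(x)$.

**Lemma 2.4.** *Weak stratified approximate fibrations of metric spaces are closed under composition, products with identity maps, and restriction over open sets. A proper map $\varphi:U\to Y\times[0,\infty)$ with $\varphi^{-1}(Y\times0)=Y$ and $\varphi(y)=(y,0)$ is such a fibration if its restriction over $Y\times(0,\infty)$ is.*

*Proof.* It suffices to solve the universal problem, so we may take $K$ metric. Replacing $\sigma$ by $\sigma+\sigma_0(z)$ then makes the error of a solution smaller than any given positive continuous function on $K$. This handles restrictions, and products are immediate.

For a composite, regard a solution for the second map as a problem for the first, with parameter space $K\times[0,\infty)$. Solve it so accurately that the added error is below $1/(1+\sigma)$.

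For the last assertion, lift by $F$ itself on $f^{-1}(Y)$. Elsewhere take a solution whose error is less than the second coordinate of $F(z,0)$. By properness the two definitions fit together continuously. ∎

## 3. Depth functions

Let $Y$ be a pure subset of $X$, and put $E=\operatorname{holink}_s(X,Y)$. A *deformation* is a stratum preserving homotopy starting at the identity. It is *supported in* $N$ if it preserves $N$ and is stationary elsewhere. A *majorant* is a continuous function $X\to(0,1]$.

**Lemma 3.1.** *Let $\mathcal F$ be a family of closed subsets of $Y$ with these properties.*

1. *Each point has a neighborhood in its stratum whose compact subsets belong to $\mathcal F$.*
2. *Unions of discrete subfamilies of $\mathcal F$ belong to $\mathcal F$.*
3. *A closed set $P$ belongs to $\mathcal F$ if it has a subset $P_1\in\mathcal F$ such that every closed set contained in $P\setminus P_1$ belongs to $\mathcal F$.*

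*Then $Y\in\mathcal F$.*

*Proof.* Each stratum is finite-dimensional, so it is covered by finitely many disjoint unions of small open sets. Hence $Y$ has a finite closed filtration in which each difference lies in one such union. A closed set inside a difference is a discrete union of small compact sets. Apply (3) inductively. ∎

**Lemma 3.2.** *For each neighborhood $N$ of $Y$ and each majorant $\varepsilon$, there is an $\varepsilon$-deformation of $X\setminus Y$, supported in $N$, whose final image has closure disjoint from $Y$.*

*Proof.* Let $\mathcal F$ consist of the closed sets $P$ that can be avoided in this sense by arbitrarily small deformations supported arbitrarily near $P$. Property (2) is clear. For (3), first avoid a neighborhood of $P_1$, and then avoid the rest of $P$ by a much smaller deformation.

For (1), let $P$ be compact in a chart $\mathbb R^j$ of a stratum $A$. Work in $X'=X\setminus(\operatorname{cl}(A)\setminus A)$, where $A$ is pure. Over the chart, the stratified fibration $\operatorname{holink}_s(X',A)\to A$ is fiber homotopy trivial, preserving strata. By Definition 2.1(3), it has a fiber preserving deformation $k_s$ that carries the part over a compact neighborhood of $P$ into a compact set.

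Take $\varepsilon$ constant. Choose a continuous $\kappa(\omega)\in(0,1]$ such that $\omega([0,\kappa(\omega)])$ has diameter less than $\varepsilon/4$, with $\kappa=1$ on very short paths. For a thin neighborhood $V$ of a compact neighborhood of $P$ in $A$, evaluating $k_s\alpha(x)$ at $\kappa$ gives an $\varepsilon$-deformation of $V\setminus A$ into a compact subset of $X'\setminus A$.

Damp this deformation outside the $2\varepsilon$-neighborhood of $P$, and also away from $A$. The damped points within $2\varepsilon$ of $P$ lie in a compact subset of $X'\setminus A$, and so do their tracks. The other damped points cannot come near $P$. Thus $P\in\mathcal F$. ∎

**Proposition 3.3.** *Let $\eta>0$. There are closed neighborhoods $N_0\supset N_1\supset\cdots$ of $Y$, with $N_k$ within $\eta2^{-k}$ of $Y$, and a map $u:X\setminus Y\to[0,\infty)$ with $\{u\ge k\}=N_k\setminus Y$ for $k\geq1$. There is also a map*
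$$\Theta:(N_1\setminus Y)\times[1,\infty)\to X\setminus Y,$$
*stratum preserving along $[1,\infty)$, such that*
$$\Theta(x,u(x))=x,\qquad |u\Theta(x,v)-v|\le4,\qquad d(\Theta(x,v),x)=O\big(\eta2^{-\min(u(x),v)}\big).$$
*The $N_k$ are chosen inductively, and each may be taken as small as we wish.*

We call $u$ a *depth function*.

*Proof.* Given $N_k$, let $R^k$ be an $\eta2^{-k}$-deformation from Lemma 3.2, supported in its interior. Choose $N_{k+1}\subset\operatorname{int}N_k$ so that:

- forward tracks of points of $N_{k+1}$ lie in $N_k$ and have diameter at most $\eta2^{-k}$;
- $N_{k+1}$ misses the image of $R^k_1$;
- $N_{k+1}$ misses the $R^{k-2}$-tracks of points outside $N_k$.

Take $u$ with $k<u<k+1$ on $\operatorname{int}N_k\setminus N_{k+1}$, and $u=0$ outside $N_0$.

Let $f$ be the forward deformation. Choose a continuous $\mu(x,v)<1$ with $uf(x,s)\ge v$ for $\mu(x,v)\le s<1$, and put
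$$D_v(x)=f\big(x,\ \min(1,(v-u(x))^+)\,\mu(x,v)\big).$$
Then $D_v$ fixes $\{u\ge v\}$ and $uD_v\ge v-3$. For $v=k-1+s$ with $s\in I$, put
$$U_v=R^k_{1-s}\circ R^{k+1}_1\circ R^{k+2}_s.$$
This depends continuously on $v$. It fixes $\{u\le k\}$, preserves $N_k\setminus Y$, and has image outside $N_{k+3}$. So $\Theta(x,v)=U_vD_v(x)$ has the stated properties. ∎

**Lemma 3.4.** *There is a stratum preserving map $\beta:E\times[10,\infty)\to X\setminus Y$ that is homotopy inverse to $(\alpha,u)$ at depths at least $10$. The homotopies preserve strata. Their tracks have diameter $O(\eta)$ in $Y$ and $O(1)$ in depth.*

*Proof.* Choose a continuous $\kappa(\omega)>0$ with $\omega([0,\kappa])$ in $N_{10}$ and within $\eta$ of $\omega(0)$. Put $\beta(\omega,v)=\Theta(\omega(\kappa),v)$. The points $\Theta(\alpha(x)(s),u(x))$, for $\kappa\le s\le1$, join $\beta(\alpha(x),u(x))$ to $x$.

In the other direction, varying the second argument of $\Theta$ joins $\alpha\beta(\omega,v)$ to $\alpha(\omega(\kappa))$. Next use the paths that traverse $\alpha(\omega(s))$ during $[0,s]$ and then $\omega|[s,\kappa]$. As $s\to0$ they converge to $\omega|[0,\kappa]$, which expands to $\omega$. Move the depth coordinate linearly. ∎

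**Corollary 3.5.** *Let $A\subseteq\operatorname{cl}(S)\setminus S$ be strata of dimensions $j$ and $n$. Then $j<n$. If $j\ge n-2$, the local fundamental groups of $S$ along $A$ are cyclic.*

*Proof.* Let $L$ be a component of $L(y,S)$, with $y\in A$. Apply Lemma 3.4 to $A$ in $X\setminus(\operatorname{cl}(A)\setminus A)$. Over a chart, the corresponding component of the homotopy link is fiber homotopy equivalent to $\mathbb R^j\times L$.

Rescale $\mathbb R^j\times\mathbb R$ so that the errors are less than $1$ over concentric closed balls $B_k$, $k\le20$. Let $M_k\subset S$ be the set sent by $(\alpha,u)$ into this component over $B_k$, and let $V=\operatorname{int}M_{15}$. The composite
$$(B_{12},B_{12}\setminus B_{10})\times L\to(V,V\setminus M_8)\to(V,V\setminus M_4)\to(B_{15},B_{15}\setminus B_4)\times L$$
is homotopic to the inclusion. Hence the degree $k$ homology and cohomology of $L$, with any local coefficients, vanish when $k+j+1>n$.

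Taking $k=0$ gives $j<n$. If $j\ge n-2$, taking $k=2$ shows that $\pi_1L$ is free, by the Stallings–Swan theorem. It is trivial if $j=n-1$.

If $j=n-2$, the identity of $H_1(L;\mathbb Z/2)$ factors through $H_n(V,V\setminus M_8)\to H_n(V,V\setminus M_4)$. This map restricts compactly supported locally constant $\mathbb Z/2$-valued functions from $M_8$ to $M_4$. It has rank at most one, because $\beta$ joins any two points of $M_4$ within $M_8$. ∎

## 4. Approximate tubular neighborhoods from compressions

In this section and the next, $X=\operatorname{cl}(S)$ for a stratum $S$ of dimension $n$, and $Y=X\setminus S$.

**Definition 4.1.** A closed set $P\subseteq Y$ is *compressible* if, for each neighborhood $N$ of $P$ and each majorant $\varepsilon$, there is a neighborhood $V$ of $P$ with the following property. For every neighborhood $N'$ of $Y$, some $\varepsilon$-homeomorphism $h$ of $X$ is the identity outside $N$ and near $Y$, and satisfies $h(V)\subseteq N'$.

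**Theorem 4.2.** *If $Y$ is compressible, then it has an approximate tubular neighborhood in $X$.*

*Proof.* *Step 1 (Doubling the depth).* Choose the $N_k$ of Proposition 3.3, with $\eta=1$, so that there are also $2^{-k}$-homeomorphisms $h_k$ supported in $N_k\setminus N_{k+3}$ with $h_k(N_{k+1})\subseteq N_{k+2}$. The order of choices is $N_{k+1},N_{k+2},h_k,N_{k+3}$.

For $k\ge1$ let $g_k=h_{2k-2}\circ\cdots\circ h_{k-1}$. It is supported in $N_{k-1}\setminus N_{2k+1}$ and carries $N_k$ into $N_{2k}$. The composite $g=g_1\circ g_2\circ g_3\circ\cdots$ is locally finite on $S$. Extend it by the identity on $Y$.

The factors $g_i$ with $i>k$ preserve $N_k$, and those with $i<k$ fix $N_{2k}$. Therefore
$$N_{2k+1}\subseteq g(N_k)\subseteq N_{2k}.$$
On $N_k\setminus N_{k+1}$ we have $g=g_kg_{k+1}$. It follows that $g$ is a homeomorphism of $X$ with
$$|u(gx)-2u(x)|\le3,\qquad d(gx,x)=O(2^{-u(x)}).$$

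*Step 2 (The neighborhood map).* The functions $2^{-i}u\circ g^i$ converge uniformly to a map $T:S\to[0,\infty)$ with $|T-u|\le3$ and $Tg=2T$. The set $U=Y\cup\{T>0\}$ is an open neighborhood of $Y$.

On $U$ the iterates $g^i$ converge locally uniformly to a retraction $\rho:U\to Y$. It satisfies $\rho g=\rho$, and $d(\rho x,x)=O(2^{-T(x)})$ when $T(x)\ge1$. Define
$$\varphi=(\rho,1/T):U\to Y\times[0,\infty),$$
with $1/T=0$ on $Y$. For compact $P\subseteq Y$, the set $\varphi^{-1}(P\times[0,1])$ is closed and bounded in $X$. Its image under $g^{-i}$ is $\varphi^{-1}(P\times[0,2^i])$. So $\varphi$ is proper.

*Step 3 (Radial lifting).* For $x\in U\setminus Y$ and $c\in\mathbb R$, put $m=\min(Tx,Tx+c)$. When $m\ge20$, let $\theta(x,c)=\Theta(x,u(x)+c)$. Then $(\rho,T)\theta(x,c)$ differs from $(\rho x,Tx+c)$ by $O(2^{-m})$ in the first coordinate and by at most $10$ in the second. For integers $i$ and $s\in I$, define
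$$\theta_i(x,c)=g^{-i}\theta(g^ix,2^ic),\qquad\theta_{i+s}(x,c)=\theta_{i+1}\big(\theta_i(x,(1-s)c),\,sc\big).$$
For each $a>0$, the maps $\theta_\sigma$ are defined on $\{m\ge a\}$ once $\sigma$ is large. They satisfy $\theta_\sigma(x,0)=x$, and
$$(\rho,T)\theta_\sigma(x,c)\longrightarrow(\rho x,Tx+c)\quad\text{uniformly on }\{m\ge a\}.\tag{4.1}$$

*Step 4 (General lifting).* By Lemma 2.4, it remains to solve a lifting problem $f$, $F=(\gamma,\tau)$ for $(\rho,T):U\setminus Y\to Y\times(0,\infty)$, with metric parameter space. Below, $\sigma$ is larger than a suitable continuous function of $z$.

The path $c\mapsto\theta_{\sigma+c}(f(z),c)$, $c\geq0$, converges to $\rho f(z)$. Read backwards, it defines $\omega_{z,\sigma}\in E$, continuously in $(z,\sigma)$. By Theorem 2.3, lift $\gamma$ to paths $\omega_{z,\sigma,s}\in E$ with $\omega_{z,\sigma,0}=\omega_{z,\sigma}$.

Choose a continuous $\kappa(z,\sigma)>0$ so small that, for all $s$, the point $\omega_{z,\sigma,s}(\kappa)$ has $T\ge1$ and has $\rho$ within $1/\sigma$ of $\gamma(z,s)$. Let $G(z,\cdot,\sigma)$ run along $\omega_{z,\sigma}$ from $f(z)$ to $\omega_{z,\sigma}(\kappa)$ during $[0,1/\sigma]$, and then along $s\mapsto\omega_{z,\sigma,s}(\kappa)$.

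Then $\rho G$ extends continuously by $\gamma$ at $\sigma=\infty$, and $TG$ is bounded away from zero, locally in $z$. By (4.1),
$$\tilde F=\theta_\sigma(G,\ \tau-TG)$$
is a controlled solution. ∎

## 5. Compressions of good strata

**Theorem 5.1.** *If $S$ is good, then $Y$ is compressible.*

We first formulate the geometric input. Write $(\xi,t,v)$ for a point of $\mathbb R^j\times[0,\infty)\times\mathbb R$. Interiors and frontiers are taken relative to this half-space, or to its base $\mathbb R^j\times[0,\infty)$.

A *box* is a compact product of intervals whose $t$-interval starts at $0$. A homotopy is *admissible* if tracks starting in $\{t=0\}$ stay there, and *vertical* if it changes only $v$. Fix boxes $J=J'\times[a,b]$ and $\hat J$ with $J\subset\operatorname{int}\hat J$.

**Definition 5.2.** A *$\delta$-model* is a map $q$ from an $n$-manifold $M$ to the half-space, proper over a neighborhood of $\hat J$, with the following properties. We write $M_Q=q^{-1}(Q)$.

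- **(L)** If $f$ maps a compact polyhedron to $M$, every admissible homotopy of $qf$ in $\hat J$ is covered, with error less than $\delta$, by a homotopy of $f$. The lift is stationary wherever the given homotopy is.
- **(S)** If $n\le3$, every point of $M_J$ is joined to a point over the frontier of $J'$ by a path over $J'$ on which $v$ varies by less than $\delta$.
- **(G)** If $n=4$, the fundamental group of each compact connected polyhedron mapping to $M_J$ has good image in $\pi_1M_{\hat J}$.

**Proposition 5.3** (Disjunction). *Let $n\ge2$, and let $\phi_C,\phi_D:J'\to(a,b)$ be continuous, with $\phi_C<\phi_D$ on the frontier of $J'$. Put*
$$C=J\cap\{v\le\phi_C\},\qquad D=J\cap\{v\ge\phi_D\}.$$
*If $\delta$ is small enough in terms of these data, every $\delta$-model has a homeomorphism $h$, with compact support in $M_{\operatorname{int}J}$, such that $h(M_D)\cap M_C=\emptyset$.*

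The proof occupies Sections 6 and 7.

*Proof of Theorem 5.1.* *Step 1 (Localization).* Apply Lemma 3.1 to the compressible sets. Property (2) is clear.

For (3), choose $V_1$ for $P_1$, and a closed neighborhood $V_1'\subset\operatorname{int}V_1$ of $P_1$. Choose $V_2$ for $P\setminus\operatorname{int}V_1'$, with a majorant so small that the homeomorphisms keep $V_1'$ inside $V_1$. Given $N'$, choose $h_1$ first. Then choose $h_2$ to move $V_2$ into a neighborhood of $Y$ inside $N'$ on which $h_1$ is the identity. Now $h_1h_2(V_1'\cup V_2)\subseteq N'$.

So let $P$ be compact in a small chart $\mathbb R^j$ of a stratum $A$ of $Y$, and let $P'$ be a slightly larger compact neighborhood of $P$ in $A$.

If $X$ is conelike there, let $V$ be the product of $P'$ with a small closed subcone. For open $N'$, the set $V\setminus N'$ is compact in $S$. Sliding inward along the cone lines near it gives the compression.

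Otherwise we may assume, by Corollary 3.5, that the local fundamental groups along the chart are good if $n=4$.

*Step 2 (Construction of models).* Fix a large box $\hat J$ and $\delta>0$. Apply Proposition 3.3 to $A$ in $Y'=Y\setminus(\operatorname{cl}(A)\setminus A)$, with very small $\eta$. This gives $u_A$, $\Theta_A$, $\alpha_A$ and a retraction $r_A$. Near the chart, define
$$\psi=\big(r_A,\ (R-\delta'u_A)^+\big),$$
where $u_A=\infty$ on $A$, the number $R$ exceeds the $t$-range of $\hat J$, and $\delta'\ll\delta$.

Next apply Proposition 3.3 to $Y$ in $X$, with a much smaller $\eta$. Put $q=(\psi r,\lambda u)$ on the open subset $M$ of $S$ where this is defined and $u>10$. Here $\lambda$ is any increasing homeomorphism of $\mathbb R$, of slope at most $\delta'$, with $\lambda(20)$ below $\hat J$. Then $q$ is proper near $\hat J$.

To verify (L), let $F=(F_\xi,F_t,F_v)$ be admissible. Lift $F_\xi$ to $P(Y',A)$, starting at $\alpha_Arf$. Evaluate the lifted paths very near their initial points, and precede this by a quick motion along $\alpha_Arf$. The result is a stratum preserving homotopy of $rf$ that nearly covers $F_\xi$ and soon has $t=0$.

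Where $F_t\ge2\delta'$, use $\Theta_A$ to move it to depth $(R-F_t)/\delta'$. Damp this correction to nothing where $F_t\le\delta'$. Admissibility ensures that $\Theta_A$ is never applied to a point of $A$. We have now covered $(F_\xi,F_t)$ with error $O(\delta')$.

Lift this homotopy to $E$, starting at $\alpha f$, and apply $\beta(\,\cdot\,,\lambda^{-1}F_v)$. Precede the result by a quick homotopy from $f$ to $\beta(\alpha f,uf)$. Finally, damp the lift where the tracks of $F$ are shorter than $\delta'$. This proves (L).

For (G), the same lifts move a compact polyhedron arbitrarily close to a point $y\in P$, within $N_1\setminus Y$. There Definition 2.1(1) and (2) deform it, near $y$, to a map that factors through $L(y,S)$. Applying $\Theta$ at a fixed depth puts the entire homotopy in $M_{\hat J}$. So the image in (G) is a subgroup of a quotient of a good group.

Property (S) follows from (L) if $j\ge1$. Suppose that $n\le3$ and $P=\{y\}$ lies in a zero-dimensional stratum. The points $x$ for which the path component of $\alpha(x)$ in $E$ lies entirely over $y$ form an open and closed subset of $M$. On it $u$ is proper near infinity, and $\Theta$ pulls neighborhoods of infinity into compact sets.

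Such an inward tame manifold of dimension at most three is a product near infinity. In dimension three this is Tucker's theorem [27] with the Poincaré conjecture [18]; see [7, §2]. We compress this part along the product structure and discard it. When $n=1$ nothing remains.

For any remaining $x$, move $\alpha(x)$ in $E$ until its initial point leaves $y$. Move that point outward by $\Theta_A$, lift to $E$, and apply $\beta$ at constant depth. Stopping at the frontier of $J'$ gives (S).

*Step 3 (Clearing the faces of a grid).* Take a fine cubical grid in $\mathbb R^j$. Let $V^\circ$ be the part of $M$ over $P'\times[0,1]\times[0,\infty)$. For $k=0,\dots,j$ we move $V^\circ$ so that it lies over
$$\{v\ge j+1-k\}\ \cup\ \{t\le k+2,\ v\ge-k-1,\ \xi\notin G_k\},\tag{5.1}$$
where $G_k$ is an open neighborhood of the $k$-skeleton. This holds for $k=-1$, with $G_{-1}=\emptyset$. Only the finitely many faces near $P'$ need attention.

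For each such $k$-face $\sigma$, choose a slightly smaller cube $\sigma'$ with $\sigma\setminus\operatorname{int}\sigma'\subset G_{k-1}$. Put
$$J'=\sigma'\times[-w,w]^{j-k}\times[0,k+2],\qquad[a,b]=[-k-1,\ j+3-k].$$
Take $w$ so small that these boxes are disjoint and $\partial\sigma'\times[-w,w]^{j-k}\subset G_{k-1}$. Let $\xi''$ be the normal coordinate, with the maximum norm. Choose the two functions as follows.

- The function $\phi_D$ has values in $[-k,\,j+2-k]$. It equals $-k$ where $t\le k+1$ and $\xi\notin G_{k-1}$. It equals $j+2-k$ where $t=k+2$ or $\xi$ lies over $\partial\sigma'$.
- The function $\phi_C$ is at most $j+1-k$, with equality where $|\xi''|\le w/2$. It is less than $-k$ where $|\xi''|=w$.

By induction, the part of the image of $V^\circ$ over $J$ lies in $M_D$. Proposition 5.3 moves it off $M_C$. What is left below height $j+1-k$ avoids a neighborhood of the $k$-skeleton, which gives (5.1). For $k=j$, the image lies in $\{v\ge1\}$.

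All the boxes and functions are fixed before $\delta$ is chosen. The resulting homeomorphism has compact support in $S$, close to $P'$, and changes $\xi$ by a bounded multiple of the mesh. It is therefore as small as required.

Fix $\lambda$ on the range where $\lambda\le0$. This determines a neighborhood $V$ of $P$ in $X$ with $V\cap S=V^\circ$. Given $N'$, let $\lambda$ grow so slowly thereafter that the part of $\{v\ge1\}$ over the base of $\hat J$ lies in $N'$. Then $V$ is moved into $N'$. ∎

## 6. Disjunction in dimensions two and three

We work piecewise linearly. A vertical homeomorphism preserving $J$ can flatten any one graph over $J'$. It changes a $\delta$-model into a $\delta_1$-model, where $\delta_1\to0$ as $\delta\to0$.

**Lemma 6.1.** *Let $n=3$. Let $\Delta\subset\operatorname{int}J$ be a graph over a box, and let $O$ be a neighborhood of $\Delta$. For small $\delta$ there is a compact submanifold $H\subset M_O$, with $M_\Delta\subset\operatorname{int}H$, whose components are $\pi_1$-injective in $M_J$.*

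*Proof.* Flatten $\Delta$, so that it is convex, and rescale so that the error in (L) is less than $1$. Put $\nu(x)=d(q(x),\Delta)$. Motions along the rays from nearest points of $\Delta$ are admissible. Thus (L) lets us move the values of $\nu$ into a prescribed interval, with error less than $1$, fixing the points already there. Let $Q=\{5<\nu<50\}$.

Choose a compact submanifold $H_0$ containing $\{\nu\le20\}$ in its interior and contained in $\{\nu<21\}$. Compress its boundary in $\{17<\nu<24\}$ until it is incompressible there. Discard the resulting components that miss $\{\nu\le15\}$. Call what remains $H$, and put $\Sigma=\partial H$.

A loop in $\Sigma$ can be pushed off the compressing discs into $\partial H_0$. If it is null-homotopic in $Q$, it is then null-homotopic in $\{19<\nu<22\}$, and hence in $\Sigma$ by the loop theorem. So $\Sigma$ is $\pi_1$-injective in $Q$.

Next let $\gamma$ be a path in $\{\nu<26\}\setminus\operatorname{int}H$ with ends on $\Sigma$. Extend both ends through $\operatorname{int}H$ until they first reach $\nu=15$. The extended path is homotopic in $Q$, rel ends, into $\{14<\nu<16\}$, which misses $\Sigma$. In the universal cover of $Q$, each lift of a component of $\Sigma$ separates. The two crossings must therefore be with the same lift. Hence $\gamma$ is homotopic in $Q$, rel ends, into $\Sigma$.

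Finally, let a loop in $H$ bound a singular disc in $M_J$. Move the disc into $\{\nu<26\}$ and make it transverse to $\Sigma$. Cut each planar piece outside $H$ along arcs into a disc. The last two paragraphs let us replace first the arcs, and then the disc, by maps into $\Sigma$. Thus the loop is null-homotopic in $H$. ∎

The next lemma is standard.

**Lemma 6.2.** *Let $N$ be a surface or a $P^2$-irreducible $3$-manifold. Let $F$ and $\Phi$ be two-sided $\pi_1$-injective hypersurfaces, closed as subsets, with no compact components and with compact transverse intersection. If a compactly supported homotopy moves $\Phi$ off $F$, then so does a compactly supported ambient isotopy.*

*Proof.* For surfaces this is the bigon criterion [4]. In dimension three, irreducibility removes the inessential intersection circles. If circles remain, make the preimage of $F$ under the homotopy incompressible in $\Phi\times I$ [9, 6.5]. Its boundary lies in $\Phi\times0$, so its components are parallel to $\Phi\times0$ [28, 3.2].

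An innermost component gives a compact piece of $\Phi$ that is homotopic into $F$, rel boundary, in $N$ cut along $F$. This piece is parallel to a subsurface of $F$, by [28, 5.3] and, in the nonorientable case, [8]. Pushing across the product region reduces the number of circles. ∎

*Proof of Proposition 5.3 for $n=2,3$.* Choose boxes $J_1,\dots,J_4$, each in the interior of the next, with $J_4\subset\operatorname{int}J$. Take $J_1$ so large that its height interval contains the values of $\phi_C$ and $\phi_D$ in its interior, and $\phi_C<\phi_D$ outside the interior of its base.

*Step 1 (Closed hypersurfaces bound).* Let $\Sigma\subset M_{J_4}$ be a closed connected hypersurface. By (L), each point over or very near $J$ is joined by a nearly vertical path to height about $b$. Call the point *odd* if such a path meets $\Sigma$ an odd number of times. This is well defined, because a path with both ends near height $b$ can be pushed up to that height rel ends. The closure $R$ of the odd points has boundary $\Sigma$.

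A point is even if the upward ray from its image stays more than $2\delta$ from $q(\Sigma)$. The same holds for the downward ray: go down to height $a$, sideways by (S), and then up. Hence $R$ is compact, and $q(R)$ lies in the vertical convex hull of the $2\delta$-neighborhood of $q(\Sigma)$.

In particular, $M_{J_4}$ contains no projective plane when $n=3$. If $\Sigma$ is a sphere, then $\pi_1R$ is a free factor of the ambient fundamental group. Since every loop can be pushed up off $R$, this factor is trivial. By the Poincaré conjecture, $R$ is a ball.

*Step 2 (Walls).* Raise $\phi_C$ and lower $\phi_D$ slightly, so that there is a margin to spare. Approximate the corresponding sets by codimension zero submanifolds $C'$ and $D'$, closed in $M_{\operatorname{int}J}$.

If $n=3$, apply Lemma 6.1 to the graph of $\phi_C$ over the base of $J_2$. We obtain $H_C$, lying over $\operatorname{int}J_3$ and close to the graph. We may arrange that $\partial C'\cap M_{J_2}\subset\operatorname{int}H_C$. Compress $\partial C'\cap H_C$ in $H_C$ until it is incompressible. Do the same for $D'$.

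In either dimension, delete the compact components of $\partial C'$ and $\partial D'$ that lie in $M_{J_4}$. This alters $C'$ and $D'$ by the regions of Step 1, which lie close to the graphs. So $C'$ and $D'$ still contain the parts of the original $M_C$ and $M_D$ over $\operatorname{int}J$. Their intersection is a compact subset of $M_{J_1}$.

If $n=2$, let $N=M_{\operatorname{int}J_3}$, $F=\partial C'\cap N$ and $\Phi=\partial D'\cap N$.

If $n=3$, let $F=\partial C'\cap\operatorname{int}H_C$ and $\Phi=\partial D'\cap\operatorname{int}H_D$. Both are $\pi_1$-injective in $M_J$. Let $\Omega\subset M_{J_4}$ be the union of $M_{\operatorname{int}J_3}$ with all balls bounded by spheres in it. Cutting and pasting lets us cover any compact subset of $\Omega\setminus M_{\operatorname{int}J_3}$ by disjoint such balls. Hence every sphere in $\Omega$ is isotopic into $M_{\operatorname{int}J_3}$, and $\Omega$ is irreducible. Put
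$$N=\Omega\setminus\big((\partial C'\setminus F)\cup(\partial D'\setminus\Phi)\big).$$

Then $N$ is also irreducible. Indeed, suppose that a sphere in $N$ bounds a ball containing a point of $\partial C'\setminus F$. Its intersection circles with $F$ bound discs in $F$. Cutting along innermost discs gives a ball that still contains the point and has boundary disjoint from $\partial C'$. This ball contains a compact component of $\partial C'$, which is impossible. The same argument applies to $D'$.

*Step 3 (Separation).* A vertical homotopy supported in $\operatorname{int}J_2$ raises $q(\Phi)$ well above $q(C')$. By (L), it gives a compactly supported homotopy in $N$ that moves $\Phi$ off $F$. Lemma 6.2 provides a homeomorphism $h$ with $h(\partial D')\cap\partial C'=\emptyset$.

Now $h(D')\cap C'$ is a compact manifold in $M_{J_4}$. Its boundary consists of compact components of $h(\partial D')$ and $\partial C'$, and there are none. By (L), no closed component of $M$ lies in $M_{J_4}$. Thus $h(D')\cap C'$ is empty. ∎

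## 7. Disjunction in dimensions four and higher

We use the disc embedding theorem in the following form.

**Theorem 7.1** ([5, 5.1A], [1], [20]). *Let $V\subseteq V'$ be connected $4$-manifolds such that $\pi_1V\to\pi_1V'$ has good image. Let $f_i$ be finitely many immersed discs in $V$, with disjointly embedded boundaries in $\partial V\cap\partial V'$. Let $g_i$ be framed immersed spheres in $V$ with*
$$\lambda(f_i,g_k)=\delta_{ik},\qquad\lambda(g_i,g_k)=0=\mu(g_i)$$
*over $\mathbb Z[\pi_1V]$. Then the framed boundaries of the $f_i$ bound disjoint flat discs in $V'$ that have geometrically dual immersed spheres.*

The theorem is usually stated with $V=V'$. Its proof builds capped gropes and their duals inside $V$, with no hypothesis on the fundamental group. Goodness is then applied only to the homomorphism from the fundamental group of a neighborhood of these gropes to $\pi_1V'$. So only the image matters, as is made explicit in [2, Theorem 3.4].

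*Proof of Proposition 5.3 for $n\ge4$.* Flatten the graph of $\phi_C$. After translating $v$, there are $\varepsilon>0$ and a vertical isotopy $\gamma_s$, supported in a box $J_1\subset\operatorname{int}J$, such that
$$C\subseteq\{v\le-\varepsilon\},\qquad\gamma_1(D)\subseteq\{v\ge\varepsilon\}.$$
Give $W=M\times I$ the control map $c(x,s)=\gamma_sq(x)$.

We seek a product structure on $W$, standard outside a compact set over $\operatorname{int}J$, in which no line joins $\{v\ge\varepsilon\}$ at the top to $\{v\le-\varepsilon\}$ at the bottom. Following its lines downward will define $h$.

After renaming $\delta$, the map $c$ satisfies (L). Lifting the paths $\sigma\mapsto\gamma_\sigma^{-1}\gamma_sq(x)$ also deforms any compact polyhedron in $W$ into either end, rel that end, with tracks of size $O(\delta)$. All implied constants below depend only on $n$.

A *slab* is a box whose base is an $O(\delta)$-neighborhood of the base of $J_1$. A set is *thin* if it lies over a slab of height $O(\delta)$.

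Let $\Pi$ be the groupoid of paths in $M_J$ modulo homotopy in $M_{\hat J}$. We treat its components separately, and write $\pi$ for a vertex group. Lifting the retraction onto a slab shows that $W$ and both of its ends have the following property.

> $(*)$ For each slab $Q$, every morphism of $\Pi$ between points over $Q$ is represented by a path over an $O(\delta)$-neighborhood of $Q$. Every loop over $Q$ that is trivial in $\Pi$ is null-homotopic over that neighborhood.

*Step 1 (Thin handles).* Choose a compact submanifold $K\subset M$ that closely surrounds $M_{J_1}$. Decompose $K\times I$ into very small handles on $K\times0$ ([16, Essay III], [5, Chapter 9]), and keep the given product structure outside. We will keep all handles and flow lines over $K$ thin.

Trade handles as in the proof of the $s$-cobordism theorem, treating all handles of one index at once (compare [21, §6] and [22]). The deformation into $M\times0$ gives thin arcs with which to remove the $0$-handles. It also completes the core of each $1$-handle to a loop with a thin null-homotopy. In the level above the $2$-handles, these loops bound disjoint thin embedded discs. For $n=4$, one obtains them by pushing double points off the boundaries. Trade the $1$-handles along these discs, and then do the same from the top.

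If $n\ge5$, continue from the top. Let $k$ be the lowest remaining dual index, with $2\le k\le n-3$. The deformation gives a thin chain contraction, so each $k$-handle is the boundary of a thin chain. Realize this chain by sliding the $(k+1)$-handle of a new cancelling pair. Cancel the $k$-handle with it, using thin Whitney discs supplied by $(*)$.

Only $2$- and $3$-handles remain. In the middle level $N$, let $\mathcal A$ be the union of the belt spheres of the $2$-handles, and $\mathcal B$ the union of the attaching spheres of the $3$-handles. The flow identifies $N\setminus\mathcal A$ and $N\setminus\mathcal B$ with complements of sets of codimension at least three in the ends of $W$. Both therefore satisfy $(*)$.

The boundary map $\partial:C_3\to C_2$ over $\mathbb Z\pi$ is an isomorphism, and both $\partial$ and $\partial^{-1}$ move heights by $O(\delta)$. It is simple because $K\times I$ is a product.

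*Step 2 (Splitting the boundary map).* Write $C_2=C_2^-\oplus C_2^+$ according to the sign of the height. Write $C_3=C_3^-\oplus C_3^0\oplus C_3^+$, where $C_3^0$ is spanned by the handles in a thin central slab. Take this slab wide enough that
$$\partial C_3^\pm\subseteq C_2^\pm,\qquad\partial^{-1}C_2^\pm\subseteq C_3^\pm\oplus C_3^0.$$
With $P^\pm=C_3^0\cap\partial^{-1}C_2^\pm$, we get
$$C_3^0=P^-\oplus P^+,\qquad\partial:C_3^\pm\oplus P^\pm\xrightarrow{\ \cong\ }C_2^\pm.$$
All these modules are finitely generated, so $P^\pm$ are stably free.

Add cancelling pairs on both sides of height zero. We can then choose bases of $P^\pm$ that make both displayed isomorphisms simple. Since $\partial$ is simple, their union is simply equivalent to the old basis of $C_3^0$. After adding more pairs, we realize it by handle slides. By $(*)$, all the slides take place over one thin slab.

Thus $\mathcal A=\mathcal A^-\sqcup\mathcal A^+$ and $\mathcal B=\mathcal B^-\sqcup\mathcal B^+$, and the intersection matrix is block diagonal with simple blocks. The plus spheres lie above height $-O(\delta)$, and the minus spheres lie below height $O(\delta)$.

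*Step 3 (Whitney moves).* We make $\mathcal A^-\cap\mathcal B^+$ empty. Its points lie over a thin central slab and cancel in pairs over $\mathbb Z\pi$. If $n\ge5$, property $(*)$ for $N\setminus\mathcal A$ and general position give the necessary thin Whitney discs.

Let $n=4$. Using $\partial^{-1}$, each sphere of $\mathcal A$ has an algebraic dual that is a thin sum of parallel copies of spheres of $\mathcal B$. This dual is framed and has zero intersection numbers with $\mathcal B$. By $(*)$ for $N\setminus\mathcal A$, a thin regular homotopy makes it meet $\mathcal A$ exactly once.

Pair its intersections with $\mathcal B$ by thin immersed Whitney discs with interiors in $N\setminus\mathcal B$. Following Casson, push $\mathcal A$ off these discs by finger moves through $\mathcal B$, and perform the Whitney moves on the dual. Then repeat with the two families exchanged.

Every sphere now has a thin framed dual that meets $\mathcal A\cup\mathcal B$ once. So $N\setminus(\mathcal A\cup\mathcal B)$ satisfies $(*)$. The set $\mathcal A^-\cap\mathcal B^+$ still lies over a thin central slab.

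As in [5, 7.1] and [1, Chapter 20], the duals give framed immersed Whitney discs for its points in the complement of $\mathcal A\cup\mathcal B$. Contracting the Clifford tori gives spheres $g_i$ as in Theorem 7.1. These data lie in a compact thin submanifold $V$ of the complement.

By $(*)$, the image of $\pi_1V$ in a slightly larger thin submanifold $V'$ is isomorphic to its image in $\pi$. This image is good by (G). Apply Theorem 7.1 to each component of $V$ and perform the Whitney moves. The geometric duals of the embedded discs show that $N\setminus(\mathcal A\cup\mathcal B)$ still satisfies $(*)$.

*Step 4 (Cancellation).* We can now attach all the plus handles before the minus handles. This writes $W$ as a lower cobordism $W^+$ followed by an upper cobordism $W^-$. Each has a simple boundary isomorphism. In each middle level, the complements of the two families of spheres satisfy $(*)$.

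In $W^+$, slide the $3$-handles until the matrix is the identity, adding cancelling pairs as necessary. Repeat Step 3 to make the spheres geometrically dual, and cancel the handles. This time the slab contains all the plus handles and need not be thin. The procedure enlarges it by only $O(\delta)$.

Hence $W^+$ has a product structure that agrees with its thin flow lines outside a region in $\{v>-O(\delta)\}$. Likewise, $W^-$ has one that agrees with its thin flow lines outside a region in $\{v<O(\delta)\}$.

For small $\delta$, a line that starts at the top with $v\ge\varepsilon$ crosses $W^-$ along a thin flow line. It then stays in $\{v>-O(\delta)\}$ while crossing $W^+$. So it does not reach $\{v\le-\varepsilon\}$. ∎

## 8. Proof of the main result

*Proof of Theorems 1.1 and 1.2.* By induction on the number of strata outside $Z$, we may assume that $X\setminus Z$ is a single good stratum $S$. Put $Z_0=\operatorname{cl}(S)\setminus S$.

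Theorems 5.1 and 4.2 give an approximate tubular neighborhood map for $Z_0$ in $\operatorname{cl}(S)$. Extend it by $z\mapsto(z,0)$ on $Z$. We obtain a proper map
$$p:V\to Z\times[0,\infty)$$
on an open neighborhood of $Z$ in $X$. A stratum preserving path that starts in $Z_0$ stays there. So Lemma 2.4 shows that $p$ is an approximate tubular neighborhood map for $Z$.

Let $\varphi:U\to Y\times[0,\infty)$ be the given map for $Y$ in $Z$. As in [11, §7], form the composite
$$p^{-1}(U\times[0,\infty))\xrightarrow{\ p\ }U\times[0,\infty)\xrightarrow{\ \varphi\times\mathrm{id}\ }Y\times[0,\infty)^2\xrightarrow{\ (y,s,t)\mapsto(y,s+t)\ }Y\times[0,\infty).$$
The last map is a proper stratified fibration, since one lifts by rescaling $(s,t)$. By Lemma 2.4, the composite is a proper weak stratified approximate fibration. It extends $\varphi$, and the preimage of $Y\times0$ is exactly $Y$. This proves Theorem 1.2.

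For Theorem 1.1, start with $Z=Y$ and $\varphi(y)=(y,0)$. ∎

*Proof of Corollary 1.3.* In (1), every stratum of $X\setminus Y$ is good.

For (2), let $Z$ be the union of $Y$ with all strata of dimension at most three. It is pure by Corollary 3.5. Theorem 1.1 gives an approximate tubular neighborhood map $\varphi$ for $Y$ in $Z$. Then $\varphi\times\mathrm{id}_{\mathbb R}$ is one for $Y\times\mathbb R$ in $Z\times\mathbb R$. All other strata of $X\times\mathbb R$ have dimension at least five, so Theorem 1.2 extends it. ∎

**Remark 8.1.** Since no compactness is required, $X$ may be replaced by any open neighborhood of $Y$. Thus goodness is needed only near $Y$. For the same reason, Theorem 1.1 applies to locally closed unions of strata, including single strata.
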